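# Factors of nonsingular rank-one actions, and approximate transitivity without simple spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Vieprik described the odometer factors of a nonsingular rank-one action in terms of its $(C,F)$-parameters. We describe all of its factors, and remove the telescoping from their odometer criterion. We also show that a rigid action is a factor of some rank-one action if and only if it is approximately transitive (AT). Finally, we prove that the infinite Cartesian power of a generic probability preserving transformation is AT, and hence is a factor of a rank-one transformation. In particular, AT implies neither simple spectrum nor funny rank one.

## 1. Introduction

### Notation

Throughout, $G$ is a countably infinite group, measure spaces are standard, and maps are measurable and taken mod 0. A *weight* is a finitely supported probability measure on a group.

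For a nonsingular $G$-space $(Y,\nu)$, let $P(Y)$ be the set of probability measures $\lambda\ll\nu$. We use the total variation norm, which is the $L^1$ norm of densities. For a weight $\alpha$ on $G$ put $\alpha*\lambda=\sum_g\alpha(g)\,g\lambda$. We call $(Y,\nu)$ a *factor* of $(X,\mu)$ if there is an equivariant map $\pi:X\to Y$ such that $\pi_*\mu$ and $\nu$ have the same null sets.

The action on $Y$ is *AT* [CW1] if for all $\eta_1,\dots,\eta_k\in P(Y)$ and $\varepsilon>0$ there are $\lambda\in P(Y)$ and weights $\alpha_i$ with $\|\eta_i-\alpha_i*\lambda\|<\varepsilon$ for every $i$. AT actions are ergodic. The action is *rigid* if there are distinct $g_1,g_2,\ldots\in G$ with $\|g_j\lambda-\lambda\|\to0$ for every $\lambda\in P(Y)$.

By [DV1, Theorem 1.13], the nonsingular rank-one actions are exactly the $(C,F)$-actions. Their parameters are finite sets $F_n,C_n\subset G$ containing $1$, with $F_0=\{1\}$ and $|C_n|>1$, and weights $\kappa_n$ with support $C_n$. Put
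$$\kappa_{n,m}=\kappa_{n+1}*\cdots*\kappa_m .$$
The requirements are:

- the sets $F_{n-1}c$, $c\in C_n$, are disjoint subsets of $F_n$;
- $\prod_n\max\kappa_n=0$;
- $\kappa_{0,m}(g^{-1}F_m)\to1$ for every $g\in G$.

The space $X$ is the increasing union of the sets $X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots$, where $(f,c_{n+1},c_{n+2},\dots)$ is identified with $(fc_{n+1},c_{n+2},\dots)$. Write $f_n(x)$ for the first coordinate of $x\in X_n$, and $[f]_n=\{f_n=f\}$. Let $\mu_n$ be the normalized restriction of the $(C,F)$-measure $\mu$ to $[1]_n$. We use the following properties of the construction [DV1, §1].

- **(P1)** The action is ergodic and $X=GX_0$. For a.e. $x$ and every $g$, $f_n(gx)=gf_n(x)$ for all large $n$.
- **(P2)** For $f\in F_n$, the normalized restriction of $\mu$ to $[f]_n$ is $f\mu_n$. Moreover $\mu_n=\kappa_{n,m}*\mu_m$.
- **(P3)** On $(X_0,\mu_0)$ we have $f_n=c_1\cdots c_n$, where the $c_n$ are independent with laws $\kappa_n$. On each $X_p$ the $\sigma$-algebras $\sigma(f_n)$, $n\ge p$, increase to the Borel $\sigma$-algebra.

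If all $\kappa_n$ are uniform, one can take $\mu$ invariant, with $\mu(X_n)=|F_n|/(|C_1|\cdots|C_n|)$. *Telescoping* means passing to the parameters $F_{n_k}$ and $\kappa_{n_{k-1},n_k}$, where $0=n_0<n_1<\cdots$. It does not change the action.

### Previously known results

Odometer factors of rank-one systems were described in [FGHSW] for probability preserving transformations, and in [JM] for $\mathbb Z^d$-actions.

The main theorem of [DV1] (Theorem E there) treats nonsingular actions of countable groups. It says that $X$ maps equivariantly to an odometer $\varprojlim G/\Gamma_n$ if and only if, for some telescoping $(\kappa_n')$ and some point $(g_n\Gamma_n)$ of the odometer,
$$\sum_n\kappa_n'(G\setminus g_n\Gamma_ng_n^{-1})<\infty .$$
It also gives a formula for the map and decides when the map is injective. Theorem D of [DV1] shows that every odometer with Haar measure is a factor of some rank-one action.

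The later paper [DV2] gives an isomorphism criterion for two *measure preserving* rank-one actions. It also gives a factor criterion when both actions are of rank one and preserve *finite* measures, so that $G$ is amenable.

Funny rank-one transformations are AT [CW1] and have simple spectrum [Fe]. The $L^2$ analogue of AT implies simple spectrum [HR]. Whether AT itself implies simple spectrum is a long-standing question; see [AL] for its history, and also [Da]. Dooley and Quas [DQ] asked whether AT even implies funny rank one; see also [KL]. I know of no earlier answer to either question.

### New results

The first theorem removes all restrictions on the target. Convergence in measure refers to any probability measure equivalent to $\mu$.

**Theorem 1.** *Let $(X,\mu)$ be a nonsingular $(C,F)$-action of $G$.*

**(a)** *Let $G$ act by homeomorphisms on a complete separable metric space $(Y,d)$, with $d\le1$. Call a sequence $(y_n)$ in $Y$ admissible if*
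$$\lim_{n\to\infty}\ \sup_{m>n}\ \sum_{f,c}\kappa_{0,n}(f)\,\kappa_{n,m}(c)\,d(fy_n,fcy_m)=0.\tag{1}$$
*The equivariant maps $X\to Y$ are exactly the limits in measure*
$$\pi(x)=\lim_n f_n(x)y_n$$
*with $(y_n)$ admissible. The measure $\pi_*\mu_n$ is the weak limit of $\kappa_{n,m}*\delta_{y_m}$ as $m\to\infty$. The map $\pi$ is injective if and only if, for each $n$, the measures $f\pi_*\mu_n$, $f\in F_n$, are mutually singular.*

**(b)** *Suppose in addition that $d$ is $G$-invariant. Then the limit in (a) exists almost everywhere. If $d$ is an ultrametric, as for an odometer, then $(y_n)$ is admissible if and only if*
$$\sum_n\kappa_n\{c: d(cy_n,y_{n-1})>\varepsilon\}<\infty\quad\text{for every }\varepsilon>0.\tag{2}$$
*If $Y$ is compact, an equivariant map exists if and only if, for some telescoping $(\kappa'_k)$ and some $y\in Y$,*
$$\sum_k\sum_c\kappa'_k(c)\,d(cy,y)<\infty.\tag{3}$$

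**(c)** *Let $(Y,\nu)$ be any ergodic nonsingular $G$-space, and let $\mathcal A$ be a countable family of Borel sets separating its points. Then $Y$ is a factor of $X$ if and only if there are $\lambda_n\in P(Y)$ such that*
$$\lim_n\ \sup_{m>n}\|\lambda_n-\kappa_{n,m}*\lambda_m\|=0,\tag{H}$$
$$\lim_n\sum_f\kappa_{0,n}(f)\,(f\lambda_n)(A)\,(f\lambda_n)(A^c)=0\quad\text{for all }A\in\mathcal A.\tag{K}$$
*It is isomorphic to $X$ if and only if the $\lambda_n$ can be chosen to satisfy also*
$$\lim_m\|(\delta_f-\delta_{f'})*\kappa_{n,m}*\lambda_m\|=2\quad\text{for all $n$ and all distinct }f,f'\in F_n.\tag{S}$$

For odometers, (3) gives the criterion of [DV1], while (2) is a criterion that needs no telescoping. When $Y$ is of rank one, (c) becomes a statement about weights on $G$ alone (Corollary 5). This gives criteria for both problems of [DV2] without assuming invariant measures or amenability.

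The next theorem asks which actions occur as factors at all.

**Theorem 2.** *Every factor of a nonsingular rank-one action is AT. Conversely, every rigid AT action of $G$ is a factor of a rank-one action that preserves an infinite measure. For $G=\mathbb Z$ this action can be taken of classical rank one, that is, with $F_n=\{0,\dots,h_n-1\}$.*

Odometers with Haar measure are rigid and AT, so Theorem 2 extends the measure-theoretic part of [DV1, Theorem D]. I do not know whether rigidity can be dropped.

The main new idea of the paper is in the third theorem. It shows that these factors can be very far from rank one.

**Theorem 3.** *For a residual set of Lebesgue measure preserving automorphisms $T$ of $[0,1)$, in the weak topology, the infinite power $T^{\times\mathbb N}=T\times T\times\cdots$ is rigid and AT. The same holds for all finite Cartesian powers of $T$.*

**Corollary 4.**

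1. *There is a weakly mixing, probability preserving AT transformation whose spectrum on $L^2_0$ has uniform infinite multiplicity. Thus AT implies neither simple spectrum nor funny rank one.*
2. *This transformation is a factor of an infinite measure preserving transformation of classical rank one.*

*Proof.* Take $T$ as in Theorem 3. Since $T\times T$ is AT, it is ergodic. So $T$ and $T^{\times\mathbb N}$ are weakly mixing. There is an invariant decomposition
$$L^2_0([0,1)^{\mathbb N})=\bigoplus_{S}L^2_0([0,1))^{\otimes S}$$
over the finite nonempty sets $S\subset\mathbb N$. Every tensor power occurs infinitely often, so the multiplicity is uniformly infinite. Part 2 follows from Theorem 2. ∎

The infinite measure in part 2 cannot be replaced by a finite one, since simple spectrum passes to factors of finite measure preserving systems. For comparison, the factors not of rank one in [DV1, Examples 3.4–3.6] are either nonfree or actions of nonamenable groups.

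## 2. Proof of Theorem 1

The method is the martingale argument from the boundary theory of random walks. For the connection between time-dependent random walks and AT actions, and an abstract isomorphism theory for their boundaries, see [CW2, GH].

### Part (a)

Put $p_n(x)=f_n(x)y_n$. By (P3), the sum in (1) equals $\int d(p_n,p_m)\,d\mu_0$. So $(y_n)$ is admissible exactly when $p_n$ converges in measure on $X_0$.

By (P1), $p_n(gx)=gp_n(x)$ for all large $n$. Each $g$ is nonsingular on $X$ and continuous on $Y$. Hence convergence in measure on $X_0$ implies convergence in measure on every $gX_0$, and so on $X$. The limit is equivariant.

Conversely, let $\pi$ be equivariant and put $\lambda_n=\pi_*\mu_n$. By (P2), the conditional law of $\pi$ given $f_n=f$ is $f\lambda_n$. By (P3) and the separability of $Y$, there are $\sigma(f_n)$-measurable maps $q_n:X_0\to Y$ with $\int d(\pi,q_n)\,d\mu_0\to0$. The triangle inequality gives
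$$\iint\sum_f\kappa_{0,n}(f)\,d(fz,fy)\,d\lambda_n(z)\,d\lambda_n(y)\le2\int d(\pi,q_n)\,d\mu_0 .$$
Choose $y=y_n$ for which the inner integral obeys the same bound. That inner integral is $\int d(\pi,p_n)\,d\mu_0$. Thus $p_n\to\pi$ in measure on $X_0$, and by equivariance on $X$.

Under $\mu_n$ the law of $p_m$ is $\kappa_{n,m}*\delta_{y_m}$. This gives the formula for $\pi_*\mu_n$.

If $\pi$ is injective, the measures $f\pi_*\mu_n=\pi_*(f\mu_n)$, $f\in F_n$, are mutually singular. Conversely, suppose they are mutually singular for each $n$. Then there are Borel maps $h_n:Y\to F_n$ with $f_n=h_n\circ\pi$ a.e. on $X_n$. So, on a conull set, $\pi(x)=\pi(x')$ implies $f_n(x)=f_n(x')$ for all large $n$, and hence $x=x'$. This argument does not use the topology of $Y$.

### Part (b)

Let $(y_n)$ be admissible with limit $\pi$, and work on $(X_0,\mu_0)$. Since $d$ is invariant,
$$\mathbb E\,[d(\pi,p_n)\mid f_n]=\int d(z,y_n)\,d(\pi_*\mu_n)(z)=:e_n$$
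is a constant. Taking expectations shows that $e_n\to0$. For every $w\in Y$,
$$\big|d(p_n,w)-\mathbb E\,[d(\pi,w)\mid f_n]\big|\le e_n .$$
By martingale convergence, almost surely $d(p_n,w)\to d(\pi,w)$ for all $w$ in a countable dense set. Hence $p_n\to\pi$ a.e. on $X_0$, and by (P1) a.e. on $X$.

In a complete ultrametric space, a sequence converges if and only if the distances between consecutive terms tend to $0$. The variables $d(p_n,p_{n-1})=d(c_ny_n,y_{n-1})$ are independent. By the two Borel–Cantelli lemmas, they tend to $0$ almost surely if and only if (2) holds.

Now let $Y$ be compact and $(y_n)$ admissible. Choose $y\in Y$ and $0<n_1<n_2<\cdots$ such that $d(y_{n_k},y)\le4^{-k}$ and the supremum in (1) at $n=n_k$ is at most $4^{-k}$. Then
$$\sum_c\kappa_{n_k,n_{k+1}}(c)\,d(cy,y)\le3\cdot4^{-k},\tag{4}$$
which gives (3). Conversely, $d(cc'y,y)\le d(cy,y)+d(c'y,y)$. So (3) makes the constant sequence $y$ admissible for the telescoped parameters.

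For an odometer, take $d(y,y')=2^{-k}$, where $k$ is the first level at which $y$ and $y'$ differ. Markov's inequality turns (4) into the condition of [DV1], and that condition implies (3).

### Part (c)

If $\pi$ is a factor map, put $\lambda_n=\pi_*\mu_n$. Then (H) follows from (P2). On $X_0$ we have
$$(f_n\lambda_n)(A)=\mu_0(\pi^{-1}A\mid f_n)\to1_A\circ\pi\quad\text{a.e.},$$
which gives (K). If $\pi$ is injective, (S) holds.

Conversely, assume (H) and (K). For $n<m<l$,
$$\|\kappa_{n,m}*\lambda_m-\kappa_{n,l}*\lambda_l\|\le\|\lambda_m-\kappa_{m,l}*\lambda_l\|.$$
So $\lambda_n'=\lim_m\kappa_{n,m}*\lambda_m$ exists in $P(Y)$. It satisfies $\lambda'_n=\kappa_{n,m}*\lambda'_m$ and $\|\lambda_n'-\lambda_n\|\to0$. In particular, (K) holds for $(\lambda'_n)$.

Put $M_n(x)=f_n(x)\lambda_n'$. For every Borel set $B\subset Y$, the sequence $M_n(B)$ is a bounded martingale on $(X_0,\mu_0)$. For $A\in\mathcal A$ its limit $\rho_A$ takes only the values $0$ and $1$, by (K). Define
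$$\rho=(\rho_A)_{A\in\mathcal A}:X_0\to\{0,1\}^{\mathcal A},\qquad \iota=(1_A)_{A\in\mathcal A}:Y\to\{0,1\}^{\mathcal A}.$$
Each $M_n(x)$ is a probability measure. Therefore $M_n(\iota^{-1}E)\to1_E\circ\rho$ a.e. for every finite-dimensional cylinder $E\subset\{0,1\}^{\mathcal A}$. Taking conditional expectations, the law of $\rho$ given $f_n$ is $\iota_*M_n$.

The map $\iota$ is a Borel injection, so its image is Borel. Thus $\rho=\iota\circ\pi$ for a measurable map $\pi:X_0\to Y$, and the law of $\pi$ given $f_n$ is $M_n$. Consequently $\pi_*\mu_n=\lambda_n'$, and for every Borel set $B$,
$$M_n(x)(B)\to1_B(\pi(x))\quad\text{a.e. on }X_0.\tag{5}$$

By (P1), $M_n(gx)=gM_n(x)$ for all large $n$. So for a.e. $x\in X$ there is a unique point $\pi(x)$ for which the convergence in (5) holds for all $B$ in the countable family $G\mathcal A$. This extension of $\pi$ is equivariant.

Since $\pi_*\mu_0\ll\nu$ and $X=GX_0$, the quasi-invariant measure class of $\pi_*\mu$ is absolutely continuous with respect to $\nu$. By ergodicity it is the class of $\nu$.

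Finally, (S) says that the measures $f\lambda'_n$, $f\in F_n$, are mutually singular. As in (a), this makes $\pi$ injective. ∎

### Rank-one targets

**Corollary 5.** *Let $\widetilde X$ be a second nonsingular $(C,F)$-action of $G$. It is a factor of $X$ if and only if there are increasing integers $m(n)$ and weights $\alpha_n$ on $G$, with $F_n\cdot\operatorname{supp}\alpha_n\subset\widetilde F_{m(n)}$, such that:*

1. $\lim_n\sup_{l>n}\|\alpha_n*\widetilde\kappa_{m(n),m(l)}-\kappa_{n,l}*\alpha_l\|=0$;
2. *for all $p$ and $a\in\widetilde F_p$, the numbers $t_n(f)=\alpha_n(f^{-1}a\,\widetilde C_{p+1}\cdots\widetilde C_{m(n)})$ satisfy $\sum_f\kappa_{0,n}(f)\,t_n(f)(1-t_n(f))\to0$.*

*The two actions are isomorphic if and only if one can also arrange that*

3. $\lim_l\|(\delta_f-\delta_{f'})*\kappa_{n,l}*\alpha_l\|=2$ *for all $n$ and all distinct $f,f'\in F_n$.*

*Proof.* By (P2), the map $\beta\mapsto\beta*\widetilde\mu_m$ is isometric on weights supported in $\widetilde F_m$. So conditions 1–3 are exactly (H), (K) and (S) for $\lambda_n=\alpha_n*\widetilde\mu_{m(n)}$, with $\mathcal A$ the family of cylinders.

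Conditions (H), (K) and (S) are unaffected by perturbations of $\lambda_n$ whose norms tend to $0$. It therefore suffices to approximate a given $\lambda\in P(\widetilde X)$ by measures of this form, for fixed $n$ and large $m$. The event $\{x\in\widetilde X_m:F_n\widetilde f_m(x)\subset\widetilde F_m\}$ has $\lambda$-probability tending to $1$, by (P1). Let $\beta_m$ be the law of $\widetilde f_m$ under $\lambda$, conditioned on this event. Martingale convergence for the density of $\lambda$ gives $\|\beta_m*\widetilde\mu_m-\lambda\|\to0$. ∎

## 3. Proof of Theorem 2

The approximation just used shows that every $(C,F)$-action is AT: take $\lambda=\mu_m$ with $m$ large. A factor map induces an equivariant contraction of $P(X)$ onto $P(Y)$. So every factor is AT.

Now let $(Y,\nu)$ be AT and rigid along $(g_j)$. Fix a family $\mathcal A=\{A_1,A_2,\dots\}$ of Borel sets separating points, and an enumeration $G=\{e_1,e_2,\dots\}$. Start with $F_0=\{1\}$ and any $\lambda_0\in P(Y)$.

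Suppose $F_{n-1}$ and $\lambda_{n-1}$ have been constructed. Let $\mathcal P$ be the finite partition generated by the sets $f^{-1}A_j$ with $f\in F_{n-1}$ and $j\le n$. Define a continuous function on $P(Y)$ by
$$\Delta(\eta)=1-\max_{B\in\mathcal P}\eta(B).$$

Write $\lambda_{n-1}=\sum_ip_i\eta_i$ as a convex combination, with each $\eta_i\in P(Y)$ carried by one atom $B_i$ of $\mathcal P$. By AT there are $\lambda$ and weights $\alpha_i$ with $\|\eta_i-\alpha_i*\lambda\|<2^{-n}$. The weight $\alpha=\sum_ip_i\alpha_i$ satisfies $\|\lambda_{n-1}-\alpha*\lambda\|<2^{-n}$ and
$$\sum_b\alpha(b)\,\Delta(b\lambda)\le\sum_ip_i\,(\alpha_i*\lambda)(B_i^c)<2^{-n}.$$
Approximating $\alpha$ by a rational weight, we get $b_1,\dots,b_M\in G$, with $M\ge2$ and repetitions allowed, such that
$$\Big\|\lambda_{n-1}-\frac1M\sum_lb_l\lambda\Big\|<2^{-n},\qquad\frac1M\sum_l\Delta(b_l\lambda)<2^{-n}.\tag{6}$$

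Replace each $b_l$ in turn by $b_lg_{j(l)}$ with $j(l)$ large. By rigidity, the strict inequalities (6) persist. Since the $g_j$ leave every finite set, we can make the sets $F_{n-1}b_l$ pairwise disjoint.

Put $\lambda_n=b_1\lambda$ and $C_n=\{b_lb_1^{-1}:l\le M\}$, and let $\kappa_n$ be uniform on $C_n$. Let $F_n$ be a finite set that contains $F_{n-1}C_n$ and all $e_jF_{n-1}C_n$ with $j\le n$, and has $|F_n|\ge2M|F_{n-1}|$.

These parameters define a measure preserving $(C,F)$-action, and $\mu(X_n)\ge2^n$. The first inequality in (6) gives $\|\lambda_n-\kappa_{n,m}*\lambda_m\|\le2^{-n}$ for all $m>n$, so (H) holds.

For $j\le n$ and $f\in F_{n-1}$, the set $f^{-1}A_j$ is a union of atoms of $\mathcal P$. Hence, for $c\in C_n$,
$$(fc\lambda_n)(A_j)\,(fc\lambda_n)(A_j^c)\le\Delta(c\lambda_n).$$
So the second inequality in (6) gives (K). By Theorem 1(c), $Y$ is a factor.

For $G=\mathbb Z$, number the final $b_l$ so that $b_1$ is the smallest. Then $\min C_n=0$. Take instead $F_n=\{0,\dots,h_n-1\}$, with $h_n>n+\max(F_{n-1}+C_n)$ and $h_n\ge2Mh_{n-1}$. Almost surely $c_1+\dots+c_n\to+\infty$, so $\kappa_{0,n}(F_n-g)\to1$ for every $g\in\mathbb Z$. The rest of the argument is unchanged. ∎

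## 4. A convolution lemma for finite abelian groups

Theorem 3 rests on the following statement.

**Proposition 6.** *Let $k,N\ge2$ be powers of $2$, and let $\delta>0$. Put $J=\mathbb Z/k$ and $\Sigma=\mathbb Z/N$. There exist*

- *a finite abelian group $\Gamma$ and an element $\gamma_0\in\Gamma$ with $N\gamma_0=0$,*
- *a map $\varphi:\Gamma\to\Sigma$ with $\varphi(\gamma+\gamma_0)=\varphi(\gamma)+1$ for all $\gamma$,*
- *weights $v_x$ $(x\in\Sigma^J)$ and $w_j$ $(j\in J)$ on $\Gamma$,*

*such that*
$$\|v_x*w_j-u_{x_j}\|<\delta\quad\text{for all $x$ and $j$},$$
*where $u_y$ is the uniform probability measure on $\varphi^{-1}(y)$.*

**Origin of the ideas.** In cryptographic language, $(v_x,w_j)$ is a statistically secure *additive randomized encoding* of the function $(x,j)\mapsto x_j$. This notion is due to Halevi, Ishai, Kushilevitz and Rabin [HIKR]. Bitansky, Erabelli, Garg and Ishai [BEGI] proved that such encodings exist for all functions, and their result suggested the present approach.

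We need an additional property: the output laws must be nearly uniform on the cells of a partition of the *whole group*. This is what produces a finite invariant measure in §5. We therefore give a direct construction. It combines three known devices:

- the additive structure behind the $\mathbb Z/4$ description of Preparata codes [HKCSS];
- the shared-randomness protocol of Feige, Kilian and Naor [FKN];
- the idea of Alpern and Schneider [AS] that the order of a publicly known unordered pair can serve as a shared secret bit.

**Lemma 7.** *Let $q=2^m$ with $m$ odd. There are an abelian group $H$ of order $2q^2$ and subsets $A,H_0\subset H$, with $|A|=2q$ and $|H_0|=(1-1/q)|H|$, having the following property. For each $h\in H_0$, the equation $a+b=h$ has exactly two solutions in $A\times A$, and they are of the form $(a,b)$ and $(b,a)$ with $a\ne b$.*

*Proof.* Let $H=\mathbb F_2\times\mathbb F_q\times\mathbb F_q$, with the operation
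$$(e,x,y)+(e',x',y')=(e+e',\,x+x',\,y+y'+xx').$$
This is an abelian group, because $xx'$ is symmetric and biadditive. Let $A$ consist of the elements $a_x=(0,x,0)$ and $b_x=(1,x,x^2)$, for $x\in\mathbb F_q$. Let $H_0=\{(e,s,p):s\ne0\}$. With $s=x+x'$ we have
$$a_x+a_{x'}=(0,s,xx'),\qquad b_x+b_{x'}=(0,s,s^2+xx'),\qquad a_x+b_{x'}=(1,s,sx').$$

Let $s\ne0$. The element $(1,s,p)$ arises from exactly one unordered pair, given by $x'=p/s$ and $x=s+x'$.

The element $(0,s,p)$ equals $a_x+a_{x'}$ exactly when $x,x'$ are the roots of $z^2+sz+p$. It equals $b_x+b_{x'}$ exactly when they are the roots of $z^2+sz+p+s^2$. Both polynomials have distinct roots. Let $\operatorname{Tr}$ be the trace from $\mathbb F_q$ to $\mathbb F_2$. The first polynomial splits over $\mathbb F_q$ if and only if $\operatorname{Tr}(p/s^2)=0$, and the second if and only if $\operatorname{Tr}(p/s^2+1)=0$. Since $m$ is odd, $\operatorname{Tr}(1)=1$. So exactly one of them splits. ∎

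*Proof of Proposition 6.*

**Step 1: a construction with shared randomness.** Let $\Lambda$ be the group $\Sigma^J\times J\times\Sigma$, and define $\psi:\Lambda\to\Sigma$ by $\psi(t,i,e)=t_i-e$. Put $\Omega=J\times\Sigma^J$. For $\omega=(r,z)\in\Omega$, define elements of $\Lambda$ by
$$\sigma(x,\omega)=\big((x_{i-r}+z_i)_{i\in J},\,0,\,0\big),\qquad\tau(j,\omega)=(0,\,j+r,\,z_{j+r}).$$
For all $x$ and $j$,
$$\omega\mapsto\sigma(x,\omega)+\tau(j,\omega)\ \text{ is a bijection of $\Omega$ onto }\psi^{-1}(x_j).\tag{7}$$
Indeed, $\psi$ takes the value $x_j$ on the sum. The first two coordinates of the sum run bijectively through $\Sigma^J\times J$. On a fibre of $\psi$, these two coordinates determine the third.

**Step 2: many unordered pairs.** Write $|\Omega|=kN^k=2^L$. Apply Lemma 7 with $q>2L/\delta$, and put $\mathbf H=H^L$, $\mathbf H_0=H_0^L$ and $\mathbf A=A^L$.

For $h\in\mathbf H_0$ let $S(h)=\{a\in\mathbf A:h-a\in\mathbf A\}$. This is a product of $L$ two-point sets, and it is invariant under $a\mapsto h-a$. Fix a bijection $\omega_h:S(h)\to\Omega$. For $h\notin\mathbf H_0$ put $S(h)=\varnothing$. We claim:
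$$\text{if } a+b\in\mathbf H_0\text{ and }a,b\in S(h'),\text{ then }h'=a+b.\tag{8}$$
Indeed, $a_l\ne b_l$ for each coordinate $l$, by Lemma 7. So $\{a_l,b_l\}$ is the whole $l$-th factor of $S(h')$, and its sum is $h'_l$.

**Step 3: the weights.** Put
$$\Gamma=\mathbf H\times\Lambda^{\mathbf H},\qquad\varphi(h,\xi)=\psi(\xi_h).$$
Let $\gamma_0$ have $\mathbf H$-coordinate $0$ and every $\Lambda$-coordinate equal to $(0,0,-1)$. Then $N\gamma_0=0$ and $\varphi(\gamma+\gamma_0)=\varphi(\gamma)+1$.

Let $v_x$ be the law of the following random element $(a,\xi)$. Choose $a$ uniformly in $\mathbf A$, and put
$$\xi_h=\sigma(x,\omega_h(a))\quad\text{for each $h$ with }a\in S(h).$$
Choose all other $\xi_h$ independently and uniformly in $\Lambda$.

Let $w_j$ be the law of the following random element $(b,\zeta)$. Choose $b$ uniformly in $\mathbf A$, and put
$$\zeta_h=\tau(j,\omega_h(h-b))\quad\text{for each $h$ with }b\in S(h).$$
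Choose all other $\zeta_h$ independently and uniformly in $\Lambda$.

**Step 4: the convolution.** Take $(a,\xi)$ and $(b,\zeta)$ independent, and fix $h\in\mathbf H_0$. Then
$$\mathbb P(a+b=h)=\frac{2^L}{(2q)^{2L}}=\frac1{|\mathbf H|}.$$
Condition on this event. Then $a$ is uniform on $S(h)$, so $\omega=\omega_h(a)=\omega_h(h-b)$ is uniform on $\Omega$. By (7),
$$\xi_h+\zeta_h=\sigma(x,\omega)+\tau(j,\omega)$$
is uniform on $\psi^{-1}(x_j)$.

For each $h'\ne h$, statement (8) shows that at least one of $\xi_{h'}$ and $\zeta_{h'}$ was chosen independently and uniformly. So, even given $(a,b)$, the sums $\xi_{h'}+\zeta_{h'}$ with $h'\ne h$ are independent and uniform on $\Lambda$.

The measure $u_{x_j}$ also gives the slice $\{h\}\times\Lambda^{\mathbf H}$ mass $1/|\mathbf H|$, and it has the same conditional law there. Thus $v_x*w_j$ and $u_{x_j}$ coincide on $\mathbf H_0\times\Lambda^{\mathbf H}$, a set of mass $(1-1/q)^L$. Therefore
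$$\|v_x*w_j-u_{x_j}\|\le2\big(1-(1-1/q)^L\big)\le 2L/q<\delta.\qquad∎$$

The exceptional event $a+b\notin\mathbf H_0$ has small probability, but the density of $v_x*w_j$ can be very large on it. So the argument gives approximation in $L^1$ only, which is consistent with [HR].

## 5. Proof of Theorem 3

Let $I=[0,1)$ with Lebesgue measure. Let $\operatorname{Aut}(I)$ be its Polish group of measure preserving automorphisms, with the weak topology. For $N$ a power of $2$, let $\mathcal D_N$ be the partition of $I$ into $N$ equal intervals. A *cyclic dyadic permutation of order $N$* permutes these intervals in a single cycle, by translations.

We use Halmos's weak approximation theorem [Ha]: for every $N_0$, the cyclic dyadic permutations of order at least $N_0$ are dense in $\operatorname{Aut}(I)$.

An *$N$-box* is a product $Q\subset I^k$ of $k$ intervals from $\mathcal D_N$. Write $\eta_Q$ for normalized Lebesgue measure on $Q$. For powers of two $k,N\ge2$ and for $\varepsilon>0$, let $O(k,N,\varepsilon)$ be the set of $T\in\operatorname{Aut}(I)$ with the following property: there are $\lambda\in P(I^k)$ and weights $\alpha_Q$ on $\mathbb Z$ such that
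$$\Big\|\eta_Q-\sum_n\alpha_Q(n)\,(T^{\times k})^n\lambda\Big\|<\varepsilon\quad\text{for every $N$-box }Q.$$

This set is open, because $T\mapsto(T^{\times k})^n\lambda$ is norm continuous for fixed $n$ and $\lambda$. Averaging over smaller boxes shows that
$$O(k,N',\varepsilon)\subset O(k,N,\varepsilon)\quad\text{for }N'\ge N.\tag{9}$$

**Lemma 8.** *Every cyclic dyadic permutation $R$ of order $N$ lies in the closure of $O(k,N,\varepsilon)$.*

*Proof.* Choose $\delta>0$ and an integer $r\ge k$ with $k\delta+k(k-1)/r<\varepsilon$. Take $\Gamma,\gamma_0,\varphi,v_x,w_j$ from Proposition 6.

*A model for $R$.* Write $\Gamma=\prod_{l=1}^d\mathbb Z/n_l$ and regard it as a subgroup of the torus $\mathbb T^d$. It has the fundamental domain $D=\prod_l[0,1/n_l)$. Give $Z=\{1,\dots,r\}\times\mathbb T^d$ its uniform probability measure, and put
$$Z_y=\{1,\dots,r\}\times(\varphi^{-1}(y)+D),\qquad y\in\Sigma.$$
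The torus $K=(\mathbb T^d)^r$ acts on $Z$ by $T_\theta(i,z)=(i,z+\theta_i)$. It acts diagonally on $Z^k$. Both actions preserve measure and are strongly continuous on $L^1$.

Let $\theta^0=(\gamma_0,\dots,\gamma_0)$. Then $T_{\theta^0}Z_y=Z_{y+1}$ and $T_{\theta^0}^N=\mathrm{Id}$. Choose a measure preserving isomorphism from $[0,1/N)$ onto $Z_0$. Since $R^N=\mathrm{Id}$, it extends to an isomorphism $I\to Z$ that conjugates $R$ to $T_{\theta^0}$. Identify $I$ with $Z$ in this way, and index the coordinates of $Z^k$ by $J$. The $N$-boxes become the sets
$$Q_x=\prod_{j\in J}Z_{x_j},\qquad x\in\Sigma^J.$$

*One measure for all boxes.* Let $(i_j)_{j\in J}$ be a uniformly random tuple of distinct elements of $\{1,\dots,r\}$. Let $t_j$ have law $w_j$, and let $z_j$ be uniform on $D$. Take the tuple, the $t_j$ and the $z_j$ independent. Let $\lambda$ be the law of
$$\big((i_j,\ t_j+z_j)\big)_{j\in J}.$$
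It is absolutely continuous, and it does not depend on $x$.

Let $\beta_x=v_x^{\otimes r}$, a weight on $\Gamma^r\subset K$. Then $\beta_x*\lambda$ is the law of
$$\big((i_j,\ s_{i_j}+t_j+z_j)\big)_{j\in J},$$
where $s_1,\dots,s_r$ are further independent variables with law $v_x$. The indices $i_j$ are distinct. So, given these indices, the elements $s_{i_j}+t_j$ are independent, with laws $v_x*w_j$.

On the other hand, $\eta_{Q_x}$ is the law of $((i'_j,\ \gamma'_j+z_j))_{j\in J}$. Here the $i'_j$ are uniform in $\{1,\dots,r\}$, each $\gamma'_j$ has law $u_{x_j}$, and all variables are independent. The $i'_j$ fail to be distinct with probability at most $k(k-1)/(2r)$. Hence Proposition 6 gives
$$\|\eta_{Q_x}-\beta_x*\lambda\|\le\frac{k(k-1)}r+k\delta<\varepsilon\quad\text{for all }x.\tag{10}$$

*Passing from $K$ to $\mathbb Z$.* Suppose that the multiples of $\theta$ are dense in $K$. Replace each atom of each $\beta_x$ by a nearby multiple $n\theta$. By strong continuity, the strict inequalities (10) persist. Since $T_{n\theta}=T_\theta^n$, this shows that $T_\theta\in O(k,N,\varepsilon)$.

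By Kronecker's theorem, such $\theta$ are dense in $K$. Letting $\theta\to\theta^0$ among them, we get $T_\theta\to R$ in the weak topology. ∎

By Lemma 8, (9) and Halmos's theorem, every $O(k,N,\varepsilon)$ is dense. Therefore
$$\mathcal O=\bigcap_{k,N,p}O(k,N,1/p)$$
is a dense $G_\delta$ set. Here $k$ and $N$ run over the powers of $2$, and $p$ over the positive integers.

Let $T\in\mathcal O$, and take finitely many elements of $P(I^{\mathbb N})$. For large $k$ and $N$, each of them is close to a convex combination of the measures $\eta_Q\otimes\mathrm{Leb}^{\otimes\mathbb N}$, with $Q$ an $N$-box in the first $k$ coordinates. The measure on the remaining coordinates is invariant. So all these combinations are approximated by weighted averages of translates of the single measure $\lambda\otimes\mathrm{Leb}^{\otimes\mathbb N}$, where $\lambda$ comes from $O(k,N,1/p)$ with $p$ large. Hence $T^{\times\mathbb N}$ is AT. The finite powers of $T$ are its factors, so they are AT as well.

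It remains to recall why rigidity is generic. Let $U$ be a neighbourhood of the identity from a countable open base, and let $p\ge1$. The set $\{T:T^n\in U\text{ for some }n\ge p\}$ is open. It is dense because it contains all cyclic dyadic permutations. So a generic $T$ satisfies $T^{n_j}\to\mathrm{Id}$ along some sequence $n_j\to\infty$. The same sequence works for all finite and infinite Cartesian powers of $T$. This proves Theorem 3. ∎
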